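\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rcol}{\mathbf{\Gamma}}
\newcommand{\scaf}{\mathbf{L}}
\newcommand{\rot}{\mathsf{R}}
\newcommand{\refl}{\underline{\mathsf{R}}}
\newcommand{\grp}{\mathscr{G}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{A short proof of the Kapouleas--Wiygul theorem
on desingularizations of three Clifford tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $m \geq 0$ Kapouleas and Wiygul constructed a closed embedded
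minimal surface of genus $48m+25$ in the round three-sphere,
desingularizing three pairwise orthogonal Clifford tori. They characterized
it by its intersection with one prism and, for large $m$, identified it with
a surface obtained by gluing. We give a short proof of this theorem.
Embeddedness is read off from a determinant, and uniqueness from the
monotonicity of three coordinates along the orbits of a rotation. The
identification uses the conclusion of the gluing theorem without reopening
its proof.
\end{abstract}

\maketitle

\section{Introduction}

Lawson \cite{Lawson} produced closed embedded minimal surfaces in the round
sphere $\Sph^3$ by spanning a geodesic polygon with a minimal disc and
reflecting repeatedly through the sides. Choe and Soret \cite{CS} applied
this method to a hexagon on the boundary of a prism, and so desingularized
Clifford tori meeting along two great circles.

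Kapouleas and Wiygul \cite{KWglue} desingularized these and other
configurations by gluing, which requires high genus. One of their
configurations consists of three pairwise orthogonal Clifford tori. In
\cite{KW} they returned to it with Lawson's method and proved the theorem
below. The collections $\rcol$ and $\scaf^N$ of great circles, the group
$\grp^N$ generated by the reflections through them, and the prism
$\Omega_{00}$ are those of \cite{KW}. We define them at the start of
Section \ref{sec:tori}.

\begin{thm}[Desingularizations of three Clifford tori
{\cite[Theorem 1.1]{KW}}]
\label{main}
Let $m \geq 0$ be an integer and $N=4+8m$. Exactly one closed embedded
minimal surface $M_m \subset \Sph^3$ meets the interior of $\Omega_{00}$ and
satisfies
\[
  \partial(M_m \cap \Omega_{00})
  = \Omega_{00} \cap \bigcup(\rcol \cup \scaf^N).
\]
It has genus $48m+25$, contains all the circles of $\rcol \cup \scaf^N$, and
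is $\grp^N$-invariant. For $m$ sufficiently large it is congruent to the
surface which \cite[Theorem 7.1]{KWglue} produces from the initial surface
$N(2,2m+1,1,1,1,0,1)$ of \cite[Definition 4.13]{KWglue}.
\end{thm}

The only earlier proof known to us is that of \cite{KW}. We keep its prism,
its hexagon, and its idea of sliding one minimal surface against another by
a particular rotation, an idea which comes from \cite{KWindex,KWchar}. The
two long steps of that proof are replaced by short ones.

The first is embeddedness. In \cite{KW} one colors $48N$ prisms and checks,
by multiplying explicit reflection matrices, that the colors are consistent
along every circle. We observe instead that every generator of $\grp^N$ has
the form $w \mapsto Aw$ or $w \mapsto A\overline{w}$ with
$(\det A)^{N/2}=1$. This equation passes to products, and for diagonal $A$
it is precisely the required checkerboard rule (Proposition \ref{group}). A
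related use of groups preserving the Hopf fibration, for quadrilaterals and
in quaternionic form, is due to Bai, Wang, and Wang \cite{BWW}.

The second is the preparation for sliding. In \cite{KW} one classifies, face
by face, the points where the orbits of the rotation enter and leave the
prism, treats the tangencies, and estimates return times. We follow only the
orbits through the hexagon, and one sign computation suffices
(Proposition \ref{orbits}).

For the last assertion of the theorem, \cite{KW} indicates how to repeat the
gluing with a larger group and with the inverse function theorem. We show
directly, by a blow-up, that the surface already constructed in
\cite{KWglue} contains the hexagon (Proposition \ref{glued}).

Section \ref{sec:disc} treats the Plateau problem, and Theorem \ref{main} is
proved at the end of Section \ref{sec:tori}.

\section{Notation and conventions}

We regard $\Sph^3$ as the unit sphere of $\C^2$ and write $\refl_C$ for
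reflection through a great circle $C$. On $\{w_1 \neq 0\}$ we use the
coordinates
\[
  (w_1,w_2)=e^{\ii z}(\cos r,\ e^{\ii\theta}\sin r),
  \qquad 0 \leq r<\pi/2, \quad \theta,z \in \R/2\pi\Z,
\]
where $\theta$ is arbitrary on the axis $\{r=0\}$. We normalize the Hopf
projection onto the unit sphere $\Sph^2 \subset \C\times\R=\R^3$ as
\[
  \Pi(w_1,w_2)
  :=\bigl(2\overline{w}_1w_2,\ \abs{w_1}^2-\abs{w_2}^2\bigr)
  =(e^{\ii\theta}\sin 2r,\ \cos 2r).
\]
The preimages of great circles are Clifford tori, hence minimal. The level
sets of $z$ are totally geodesic, and $\{r \leq S\}$ is mean convex for
$0<S \leq \pi/4$. For $A \in U(2)$ the maps $w \mapsto Aw$ and
$w \mapsto A\overline{w}$ induce isometries of $\Sph^2$. Among these maps
only the scalar multiplications induce the identity.

We use four standard facts about minimal surfaces in $\Sph^3$.

\begin{enumerate}[(F1)]
\item \emph{Maximum principle.} Two embedded minimal surfaces with a common
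interior point either coincide near it or cross there. In the latter case
they still meet after any sufficiently small motion of one of them. If a
minimal surface lies on the mean convex side of a smooth surface and touches
it at an interior point, then the two coincide near that point.

\item \emph{Unique continuation.} Closed embedded minimal surfaces are real
analytic and connected \cite{Frankel}. Hence two of them which share a
nonempty open subset are equal.

\item \emph{Plateau problem} \cite[Theorem 1]{MY}. Let $\Omega$ be a closed
topological ball whose boundary is piecewise smooth, with mean convex faces
meeting transversely at interior angles less than $\pi$. Every piecewise
smooth Jordan curve in $\partial\Omega$ bounds a disc of least area in
$\Omega$, and this disc is minimal and embedded.

\item \emph{Reflection} \cite[Sections 3 and 4]{Lawson}. Suppose such a disc
$D$ is bounded by a right-angled geodesic polygon, and let
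$p \in \partial D$. The reflections through the sides containing $p$
generate a group of order two or four. If the images of $D$ under this group
meet only at common boundary points, then near $p$ their union is a smooth
embedded minimal surface. (At a vertex, reflection extends a conformal
harmonic parametrization to a punctured disc. The extension is continuous
and has finite energy, so the puncture is removable. It is injective, so it
has no branch point.)
\end{enumerate}

\section{Uniqueness for the Plateau problem}
\label{sec:disc}

Fix $0<S \leq \pi/4$ and $0<2Z \leq \Theta \leq \pi/2$, and define a prism
and a curve on its boundary by
\begin{equation}
\label{prism}
\begin{aligned}
  \Omega&:=\{r \leq S,\ \abs{\theta} \leq \Theta/2,\ \abs{z} \leq Z/2\},\\
  Q&:=\Omega \cap \{\abs{\theta}=\Theta/2\}
       \cap \{r=S \text{ or } \abs{z}=Z/2\}.
\end{aligned}
\end{equation}
Then $Q$ is a geodesic hexagon, with four radial sides and two sides on Hopf
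fibers. It is right-angled when $\Theta=\pi/2$.

Write $(w_1,w_2)=(a+\ii b,\,c+\ii d)$. On $\Omega$ we have $a>0$ and
$c \geq 0$. Let $\rot^t$ rotate the $(a,c)$-plane through angle $t$ while
fixing $b$ and $d$. Its orbits are the fibers of the map
$P:=(b,d):\Sph^3 \to \R^2$.

\begin{prop}[Orbits through the hexagon]
\label{orbits}
If $p \in Q$, $q \in \Omega$, and $P(p)=P(q)$, then $p=q$.
\end{prop}

\begin{proof}
The orbit of $p$ meets $\{a>0,\ c \geq 0\}$ in an arc. Along it $\dot a=-c$
and $\dot c=a$, so $a$ strictly decreases and $c$ strictly increases. We
must show that $p$ is the only point of this arc in $\Omega$.

The quantity $\sin^2 r=c^2+d^2$ strictly increases, and so does
$\tan\abs{z}=\abs{b}/a$ unless $b=0$. Since $r=S$ or $\abs{z}=Z/2$ at $p$,
no later point lies in $\Omega$.

If there are earlier points, then $p$ is off the axis. Complex conjugation
preserves $\Omega$ and $Q$ and commutes with $\rot^t$, so we may assume
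$\theta(p)=\Theta/2$. At $p$ we then have $r \leq \pi/4$ and
$\abs{\arg w_1} \leq \Theta/4 \leq \arg w_2<\pi/2$, whence
\[
  d>0, \qquad ad \geq \abs{b}c, \qquad \abs{w_1} \geq \abs{w_2}.
\]
At earlier points $a$ is larger and $c$ is smaller, so these inequalities
hold strictly. There $\theta=\arg w_2-\arg w_1 \in (-\pi/2,\pi)$ satisfies
\[
  \dot\theta=-\frac{ad}{\abs{w_2}^2}-\frac{bc}{\abs{w_1}^2}<0.
\]
Thus every earlier point has $\Theta/2<\theta<\pi$ and lies outside $\Omega$.
\end{proof}

\begin{thm}[Uniqueness of the disc]
\label{disc}
There is an embedded minimal disc $D \subset \Omega$ with $\partial D=Q$. It
contains every compact set $E \subset \Omega$ such that $E \setminus Q$ is
an embedded minimal surface without boundary. In particular, every isometry
preserving $\Omega$ and $Q$ preserves $D$.
\end{thm}

\begin{proof}
The disc exists by (F3). By Proposition \ref{orbits}, $P$ maps $Q$
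homeomorphically onto a Jordan curve $J$, and the connected set
$P(\Omega \setminus Q)$ misses $J$. Since $D$ is a disc spanning $Q$, the
set $P(D)$ contains the inside of $J$. Hence $P(\Omega \setminus Q)$ is the
inside of $J$, and $P(\Omega)=P(D)$. Each point of $E$ is therefore carried
into $D$ by some $\rot^t$ with $\abs{t}<\pi/2$, and it suffices to show that
only $t=0$ can occur.

Suppose not. Among the $t \in [-\pi/2,\pi/2]$ with
$D \cap \rot^tE \neq \emptyset$ choose one with $\abs{t}$ maximal. Then
$0<\abs{t}<\pi/2$, since $\rot^{\pm\pi/2}\Omega$ misses $\Omega$. If
$p=\rot^tq$ with $p \in D$ and $q \in E$, then $p \neq q$, so neither point
is on $Q$ by Proposition \ref{orbits}. The surfaces $D$ and $\rot^tE$
separate when $\abs{t}$ increases, so by (F1) they coincide near $p$. Thus
$D \cap \rot^tE$ is a nonempty open and closed subset of $D$ which misses
$Q$. This is impossible.
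\end{proof}

\section{Desingularizations of three Clifford tori}
\label{sec:tori}

\subsection*{The configuration}
Let $N=4+8m$, so that $N/4$ is odd. The three coordinate great circles of
$\Sph^2$ form the edges of a spherical octahedron, and their preimages under
$\Pi$ are the three Clifford tori. Let $\rcol$ consist of the twelve fibers
over the midpoints of the edges. Set
\[
\begin{gathered}
  L_1:=\{(e^{\ii s},e^{-\ii s})/\sqrt2\}_{s \in \R}, \quad
  L_2:=\{(\cos s,\sin s)\}_{s \in \R}, \quad
  L_3:=\{(\cos s,\ii\sin s)\}_{s \in \R},\\
  \scaf^N:=\{e^{\ii j\pi/N}L_k : j \in \Z,\ k=1,2,3\}, \qquad
  X:=\bigcup(\rcol \cup \scaf^N),
\end{gathered}
\]
and let $\grp^N$ be generated by the reflections through the circles of
$\rcol \cup \scaf^N$.

By a \emph{tube} we mean the preimage of the closed cap of radius $\pi/4$
about one of the six vertices. The caps cover the edges and touch one
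another only at the midpoints. Hence the tubes cover $X$, they meet only
along circles of $\rcol$, and each such circle lies on exactly two tubes.
The tube $V:=\{r \leq \pi/8\}$ is divided into the $8N$ prisms
\[
  \Omega_{j\ell}:=V \cap
  \left\{\frac{j\pi}{N} \leq z \leq \frac{(j+1)\pi}{N},\quad
  \frac{\ell\pi}{2} \leq \theta \leq \frac{(\ell+1)\pi}{2}\right\},
  \qquad j \in \Z/2N\Z,\quad \ell \in \Z/4\Z,
\]
and
\begin{equation}
\label{XV}
  X \cap V=V \cap \{\theta \in \tfrac{\pi}{2}\Z\}
  \cap \{r=\tfrac{\pi}{8} \text{ or } z \in \tfrac{\pi}{N}\Z\}.
\end{equation}
Translations in $\theta$ and $z$ are isometries. So the pair
$(\Omega_{00},\,X \cap \Omega_{00})$ is congruent to the pair \eqref{prism}
with $(S,\Theta,Z)=(\pi/8,\pi/2,\pi/N)$. From now on $Q:=X \cap \Omega_{00}$,
and $D \subset \Omega_{00}$ is the disc of Theorem \ref{disc}.

\begin{prop}[Confinement]
\label{confine}
Let $E$ be an embedded minimal disc in $U:=\{r<\pi/4,\ \abs{z}<\pi\}$ with
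boundary $Q$. Then $E \setminus Q$ lies in the interior of $\Omega_{00}$.
\end{prop}

\begin{proof}
Let $f$ be one of the five functions
\[
  r, \qquad z, \qquad -z, \qquad -\tan 2r\cos\theta, \qquad
  -\tan 2r\sin\theta
\]
on $U$. Its sublevel sets are mean convex; for the last two functions the
level sets lie over great circles of $\Sph^2$. Since $f$ is not constant on
$Q$, (F1) gives $f<\max_Q f$ on $E \setminus Q$. These five inequalities
define the interior of $\Omega_{00}$.
\end{proof}

\subsection*{Symmetries}
Let $G$ consist of the maps $w \mapsto Aw$ and $w \mapsto A\overline{w}$,
with $A \in U(2)$, which induce a symmetry of the octahedron and satisfy
\begin{equation}
\label{det}
  (\det A)^{N/2}=1.
\end{equation}
Under composition the determinants multiply, possibly after one of them is
conjugated, so $G$ is a group.

\begin{prop}[The group $G$]
\label{group}
\hspace{.1in}
\begin{enumerate}[(i)]
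\item $G$ contains $\grp^N$, preserves each of $\rcol$ and $\scaf^N$, and
permutes the tubes transitively.
\item The stabilizer of $V$ in $G$ consists of the maps
\begin{equation}
\label{stab}
  (r,\theta,z) \mapsto
  \Bigl(r,\ \epsilon\theta+\frac{\ell\pi}{2},\
  \epsilon z+\frac{j\pi}{N}\Bigr),
  \qquad \epsilon=\pm1,\quad j,\ell \in \Z,\quad j+\ell \text{ even}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) By definition $G$ permutes the tubes and the circles of $\rcol$. For
$\Gamma \in \rcol$ the reflection $\refl_\Gamma$ is unitary with eigenvalues
$1$ and $-1$, and it induces the half-turn about the midpoint of an edge.
Since $N/2$ is even, $\refl_\Gamma \in G$. It exchanges the two tubes
containing $\Gamma$, which gives transitivity.

The reflections through $L_1,L_2,L_3$ send $w$ to
$(\overline{w}_2,\overline{w}_1)$, $(\overline{w}_1,\overline{w}_2)$,
$(\overline{w}_1,-\overline{w}_2)$. They induce the reflections through the
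three coordinate planes and have $\det A=\pm1$, so they belong to $G$. The
elements of $G$ inducing the identity are the scalars $e^{2\ii j\pi/N}$, and
$e^{2\ii j\pi/N}\refl_{L_k}$ is the reflection through $e^{\ii j\pi/N}L_k$.
Hence $\{\refl_L : L \in \scaf^N\}$ is exactly the set of elements of $G$
inducing a reflection through a coordinate plane. This set is invariant
under conjugation in $G$, so $G$ preserves $\scaf^N$.

(ii) An element preserving $V$ preserves its axis, so
$A=e^{\ii\alpha}\operatorname{diag}(1,e^{\ii\beta})$ and the map is
$(r,\theta,z) \mapsto (r,\epsilon\theta+\beta,\epsilon z+\alpha)$. Such a
map induces a symmetry of the octahedron exactly when $\beta=\ell\pi/2$ with
$\ell \in \Z$. Then, because $N/4$ is odd,
\[
  (\det A)^{N/2}=e^{\ii N\alpha}e^{\ii\ell\pi N/4}=(-1)^\ell e^{\ii N\alpha}.
\]
So \eqref{det} says that $\alpha=j\pi/N$ with $j+\ell$ even.
\end{proof}

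\subsection*{The glued surfaces}
This subsection is needed only for the last assertion of
Theorem \ref{main}. Let
\[
  \mathcal{S}:=\{\sinh x_1\sinh x_2=\sin x_3\} \subset \R^3
\]
be Scherk's singly periodic surface, whose four wings approach the planes
$x_1x_2=0$ exponentially fast. On $V$ put
$(x_1,x_2,x_3):=N(r\cos\theta,r\sin\theta,z)$. Items (a) and (b) paraphrase,
in our notation and up to congruence, the definition and the theorem named
in that assertion. They are quoted rather than proved, and nothing else from
\cite{KWglue} is used. For the placement of the towers we follow the account
in \cite[Section 4]{KW}, which corrects a misprint in \cite[(4.15)]{KWglue}.

\begin{enumerate}[(a)]
\item \cite[Definition 4.13]{KWglue} The initial surface
$\Sigma=N(2,2m+1,1,1,1,0,1)$ is closed, connected, and embedded. It is the
union of six copies of a tower $\Sigma_0 \subset V$. In the above
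coordinates $\Sigma_0$ is $\mathcal{S}$ with its wings flattened onto their
asymptotic planes, all by the same cutoff, at a distance from the axis
tending to infinity with $m$. The other copies are $\refl_{L_1}\Sigma_0$ and
$A_j\Sigma_0$ for $0 \leq j \leq 3$, where
\[
  A_j=\frac{e^{\ii\sigma_j\pi/N}}{\sqrt2}
  \begin{bmatrix}1&0\\0&\ii^j\end{bmatrix}
  \begin{bmatrix}1&-1\\1&1\end{bmatrix}.
\]
The last two entries of the data prescribe the half-period shifts:
$\sigma_j=0$ for even $j$ and $\sigma_j=1$ for odd $j$.

\item \cite[Theorem 7.1]{KWglue} For large $m$ there is a smooth function
$u$ on $\Sigma$ whose normal graph $\Sigma_u$ is minimal and embedded. The
function $u$ is odd under $\refl_L$ for every $L \in \scaf^N$. When lengths
are multiplied by $N$, the $C^2$ norm of $Nu$ tends to $0$ as $m \to \infty$.
\end{enumerate}

The treatment of Jacobi fields through the Gauss map in the next proof is
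standard; see \cite{MR,Kap}.

\begin{prop}[The glued surface contains the hexagon]
\label{glued}
For large $m$ the surface $\Sigma_u$ contains a disc which lies in $U$ and
has boundary $Q$.
\end{prop}

\begin{proof}
The maps \eqref{stab} preserve $\mathcal{S}$, and hence $\Sigma_0$. Each
$A_j$ induces a product of quarter-turns about coordinate axes, and
$(\det A_j)^{N/2}=(-1)^{\sigma_j+j}=1$. Thus the six towers are placed in
the six tubes by elements of $G$, and $\Sigma=G\Sigma_0$ is $G$-invariant.
The piece of $\mathcal{S}$ bounded by the four horizontal edges of
$\{x_1,x_2 \geq 0,\ 0 \leq x_3 \leq \pi\}$ gives a disc in
$\Sigma \cap \Omega_{00}$ with boundary $Q$. The graph of $u$ over this disc
lies in $U$ for large $m$, so it suffices to show that $u=0$ on $Q$. On the
radial sides this holds by oddness.

Let $\Gamma \in \rcol$ contain one of the other two sides. The reflection
$\refl_\Gamma$ reverses the normal of $\Sigma$, so the minimal surface
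$\refl_\Gamma\Sigma_u$ is the graph of $u^*:=-u \circ \refl_\Gamma$. The
difference $v:=u-u^*$ equals $2u$ on $\Gamma$. It is odd under every
$\refl_L$, $L \in \scaf^N$, because $\refl_\Gamma$ preserves $\scaf^N$. We
claim that $v=0$ for large $m$.

Otherwise, along a sequence $m \to \infty$, divide $v$ by $\max\abs{v}$,
multiply lengths by $N$, and take as base point a point where $\abs{v}=1$.
By (a), a subsequence of the pointed surfaces $\Sigma$ converges smoothly on
compact sets. The limit is $\mathcal{S}$ if the base points stay at bounded
distance from the axes of the tubes, and a plane if not. As a multiple of
the difference of two solutions of the minimal surface equation, $v$ solves
a linear elliptic equation. By (b) its coefficients converge locally
uniformly to those of the Jacobi operator of the limit. By interior
$W^{2,p}$ estimates a subsequence converges in $C^1_{\mathrm{loc}}$ to a
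Jacobi field $v_\infty$, with $\abs{v_\infty} \leq 1$ and equality at the
base point.

On a plane $v_\infty$ is harmonic, hence constant by the maximum principle.
But it has a zero, since every point of $\Sigma$ is within bounded rescaled
distance of a circle of $\scaf^N$. This is a contradiction.

On $\mathcal{S}$ the function $v_\infty$ is odd under reflection through
each horizontal line, and so is $2\pi$-periodic in $x_3$. The Gauss map
\[
  \nu=\Bigl(\tanh x_2,\ \tanh x_1,\
  -\frac{\cos x_3}{\cosh x_1\cosh x_2}\Bigr)
\]
identifies $\mathcal{S}$ modulo this period conformally with $\Sph^2$ minus
four points. It turns the Jacobi equation into
$(\Delta_{\Sph^2}+2)v_\infty=0$. Being bounded, $v_\infty$ extends across
the four points, so it is a linear function of $\nu$. It vanishes on the
images $\{\nu_1=0\}$ and $\{\nu_2=0\}$ of the lines, hence identically. This
is again a contradiction.
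\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Set $M_m:=\bigcup_{g \in G}gD$. It is invariant under $G$, hence under
$\grp^N$. Call the prisms $g\Omega_{00}$, $g \in G$, \emph{cells}. The map
\eqref{stab} takes $\Omega_{00}$ to $\Omega_{j\ell}$ or
$\Omega_{j-1,\ell-1}$. So the cells in $V$ form a checkerboard: they are the
$4N$ prisms $\Omega_{j\ell}$ with $j+\ell$ even. In all there are $24N$
cells, with disjoint interiors.

An element of $G$ preserving $\Omega_{00}$ also preserves
$Q=X \cap \Omega_{00}$, and hence $D$ by Theorem \ref{disc}. Each cell
therefore carries exactly one copy of $D$. The boundary of this copy is the
intersection of the cell with $X$, and the rest of it is interior to the
cell by Proposition \ref{confine}. Consequently distinct copies meet only at
common boundary points, and $M_m \cap \Omega_{00}=D$. By \eqref{XV} the
cells cover $X \cap V$. They therefore cover $X$, and $X \subset M_m$.

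Let $p \in Q$. In the checkerboard, the cells of $V$ containing $p$ are the
images of $\Omega_{00}$ under the group generated by the reflections through
the radial sides containing $p$. (There are one, two, or four such cells,
according as $p$ lies on no, one, or two radial sides.) If $p$ lies on no
circle of $\rcol$, it belongs to no other tube. If $p \in \Gamma \in \rcol$,
the only other tube containing $p$ is $\refl_\Gamma V$, so the remaining
cells at $p$ are the $\refl_\Gamma$-images of those just listed. In every
case $M_m$ is, near $p$, exactly the union described in (F4). By
$G$-invariance $M_m$ is a closed embedded minimal surface.

It is connected by (F2), and orientable because it is embedded in $\Sph^3$.
It is tiled by $24N$ hexagons, two along each edge and four at each vertex.
Its Euler characteristic is thus $24N(1-\frac62+\frac64)=-12N$, and its
genus is $6N+1=48m+25$.

Now let $M'$ be any closed embedded minimal surface meeting the interior of
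$\Omega_{00}$ with $\partial(M' \cap \Omega_{00})=Q$. Then
$(M' \cap \Omega_{00}) \setminus Q$ is a nonempty open subset of $M'$, and
it lies in $D$ by Theorem \ref{disc}. Hence $M'=M_m$ by (F2).

Finally, for large $m$ the disc of Proposition \ref{glued} lies in
$\Omega_{00}$ by Proposition \ref{confine}, and so in $D$ by
Theorem \ref{disc}. Hence $\Sigma_u=M_m$ by (F2). \qed

\end{document}
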